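\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sB}{\mathsf B}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sfS}{\mathsf\Sigma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\CF}{\mathsf C}
\newcommand{\CCF}{\mathsf C^\sigma}
\newcommand{\smin}{\smallsetminus}
\newcommand{\R}{\mathbb R}
\newcommand{\Inv}{\operatorname{Inv}}

\title{Conley Forms on Arbitrary Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

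\begin{document}

\begin{abstract}
Kalies, Mischaikow and Vandervorst characterized set-difference on a bounded, distributive lattice, the \emph{Conley form}, by three axioms: absorption, distributivity and monotonicity. We prove that every lattice has a unique Conley form, provided absorption is given a stable formulation, which is equivalent to the original one on distributive lattices. No further identity can be imposed. If one keeps only the consistent instances of the original absorption law, then the form is unique on nested pairs in every lattice, and it is unique on all pairs throughout a variety exactly when the variety is modular. On bounded, distributive lattices we also classify the forms that need not be monotone, and we determine which of them arise from dynamics on noncompact spaces.
\end{abstract}

\maketitle

\section{Introduction}

Conley's theory describes a dynamical system through its attractors and the invariant sets that lie between them, cf.\ \cite{Conley}. On a compact metric space the attractors form a bounded, distributive lattice, and two attractors $A,A'$ determine the Morse set $A\cap A'^*$, where $A'^*$ is the repeller dual to $A'$. Kalies, Mischaikow and Vandervorst \cite{KMV} showed that this operation is determined by the lattice alone. They consider maps $\rho\colon\sL\times\sL\to\sI$, with $\sL$ a lattice and $\sI$ a meet semilattice, subject to the following axioms.
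\begin{description}
\item[(Absorption)] $\rho(a\vee b,b)=\rho(a,b)$ and $\rho(a,a\wedge b)=\rho(a,b)$;
\item[(Distributivity)] $\rho(a\wedge c,b\vee d)=\rho(a,b)\wedge\rho(c,d)$;
\item[(Monotonicity)] $\rho(a,b)=0$ implies $a\le b$.
\end{description}
Here $0$ is the common value of $\rho$ on the pairs with $a\le b$. Their main theorem \cite[Thms.\ 1.1 and 4.2]{KMV} says that, for $\sL$ bounded and distributive, there is exactly one such map up to isomorphism of the range. It is called the \emph{Conley form}, and it is set-difference in the Priestley space of $\sL$. Later work uses the theorem in this generality, cf.\ \cite{DKV,CV}, and we know of no extension of it.

The hypotheses exclude natural examples. The lattice of invariant sets of a finite relation need not be distributive, cf.\ Example~\ref{ex:relation}, and neither need the lattice of invariant subspaces of a linear map. For dynamics on noncompact spaces, the setting of \cite{KV}, monotonicity can fail, cf.\ Example~\ref{ex:translation}. In this paper we determine what happens when these hypotheses are removed.

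Taken literally, the three axioms are contradictory on every nondistributive lattice, cf.\ Corollary~\ref{cor:literal}. The first absorption law says that $\rho(a,b)=\rho(a',b)$ whenever $a\vee b=a'\vee b$. We require this only if the equality of joins persists after taking meets, and we treat the second law dually.
\begin{description}
\item[(Stable absorption)]
\begin{align*}
\rho(a,b)&=\rho(a',b)&&\text{if $(a\wedge x)\vee b=(a'\wedge x)\vee b$ for all $x\in\sL$},\\
\rho(a,b)&=\rho(a,b')&&\text{if $a\wedge(b\vee x)=a\wedge(b'\vee x)$ for all $x\in\sL$}.
\end{align*}
\end{description}
Absorption always implies stable absorption, and on distributive lattices the two are equivalent. The following result therefore contains the theorem of \cite{KMV}, cf.\ Theorem~\ref{thm:main} and its corollaries. By a \emph{form} we mean a map that is increasing in the first argument, decreasing in the second, and constant on the pairs with $a\le b$.

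\begin{theorem}\label{intro1}
Let $\sL$ be any lattice.
\begin{enumerate}
\item[(i)] There is a map $\CF$ from $\sL\times\sL$ to a meet semilattice that satisfies stable absorption, distributivity and monotonicity. If $\CF'$ is another one, then $\CF'=g\circ\CF$ for a semilattice isomorphism $g$ between the ranges.
\item[(ii)] If an identity $\rho(a,b)=\rho(c,d)$ holds for some monotone, distributive form $\rho$ on $\sL$, then it holds for $\CF$.
\end{enumerate}
\end{theorem}

By (ii), no identity can be added to those implied by stable absorption. Uniqueness in fact holds for forms with values in a poset, with distributivity replaced by a disjointness condition. This strengthens the theorem of \cite{KMV} for bounded, distributive lattices as well.

One may prefer to keep the original axioms and discard only what must be discarded. An \emph{instance} of an axiom is a single identity or implication obtained by fixing the elements in it. It is \emph{consistent} if some form satisfies it together with the other two axioms. To \emph{relax} an axiom is to impose only its consistent instances, while keeping the other two axioms in full. Theorems~\ref{thm:consistent} and~\ref{thm:varieties} give the following.

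\begin{theorem}\label{intro2}
\leavevmode
\begin{enumerate}
\item[(i)] On every lattice the axioms with relaxed absorption have a solution, and its restriction to the pairs $(a,b)$ with $b\le a$ is unique up to order-isomorphism.
\item[(ii)] The axioms with relaxed absorption have a unique solution on every lattice of a variety $\cV$ if and only if all members of $\cV$ are modular.
\item[(iii)] If distributivity or monotonicity is relaxed instead, then there is a unique solution on every lattice of $\cV$ if and only if all members of $\cV$ are distributive.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:maps} we discuss homomorphisms, and we show that intervals with the same Conley difference are canonically isomorphic in any lattice. In Section~\ref{sec:nonmonotone} we drop monotonicity. As in \cite{KMV}, a map that satisfies absorption and distributivity is called a \emph{distributive lattice form}. The next statement summarizes Theorems~\ref{thm:families}, \ref{thm:dynamics} and~\ref{thm:universal}.

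\begin{theorem}\label{intro3}
\leavevmode
\begin{enumerate}
\item[(i)] The distributive lattice forms on a bounded, distributive lattice are classified by the families of closed convex subsets of its Priestley space that are closed under joins and directed intersections.
\item[(ii)] Among these, the forms $\Inv(U\smin U')$ on lattices of forward invariant sets of arbitrary dynamical systems are characterized by one additional axiom. They are classified by the closed, saturated subrelations of the Priestley order.
\item[(iii)] Every bounded meet semilattice is the range of the universal distributive lattice form on some bounded, in general nondistributive, lattice.
\end{enumerate}
\end{theorem}

We close with the sources of the ideas used below. Our model of the Conley form lives on Urquhart's space of maximal filter-ideal pairs \cite{Urquhart}. Comparing elements of a semilattice by their annihilators, as in Lemma~\ref{lem:order}(ii), is the standard separative quotient. Stable absorption is modeled on the admissible joins of Bruns and Lakser \cite{BL}, whose finitary version was related to lattice duality by Gehrke and van Gool \cite{GvG}. For intervals in a finite semidistributive lattice our model reduces to the label sets of Enomoto \cite{Enomoto}, cf.\ Example~\ref{ex:finite}. The difference operations of Wehrung \cite{Wehrung} are a separate notion, with values in a join semilattice. Theorem~\ref{intro3}(i) is an application of the duality for semilattices in \cite{HMS} to the hyperspace of closed convex sets, cf.\ \cite{BHM}; we give a direct proof. Apart from textbook lattice theory and Priestley duality, cf.\ \cite{DP}, the proofs are self-contained.

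\section{Maximal pairs}\label{sec:pairs}

Lattices, filters and ideals are nonempty. Lattices are not assumed to be bounded unless this is stated.

A \emph{disjoint pair} in a lattice $\sL$ is a pair $(F,I)$ consisting of a filter and an ideal with $F\cap I=\varnothing$. Let $\sfS(\sL)$ be the set of disjoint pairs that are maximal under componentwise inclusion, cf.\ \cite{Urquhart}. By Zorn's lemma every disjoint pair extends to a maximal one. Applied to principal filters and ideals this gives
\begin{equation}\label{eq:separation}
a\not\le b\iff a\in F\text{ and }b\in I\text{ for some }(F,I)\in\sfS(\sL).
\end{equation}
If $(F,I)$ is maximal and $c\notin F$, then the filter generated by $F$ and $c$ meets $I$, and dually. Thus
\begin{equation}\label{eq:maximal}
\begin{aligned}
c\notin F&\implies c\wedge x\in I\text{ for some }x\in F,\\
d\notin I&\implies d\vee y\in F\text{ for some }y\in I.
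\end{aligned}
\end{equation}

Suppose that $\sL$ is distributive. If $c\notin F\cup I$, then \eqref{eq:maximal} yields $x,y$ with $x\wedge(c\vee y)\in F$ and $(c\wedge x)\vee y\in I$. This is impossible, since the first element lies below the second. The maximal pairs are therefore the pairs $(\sL\smin I,I)$ with $I$ a prime ideal, and we identify $\sfS(\sL)$ with the set of prime ideals, ordered by inclusion. Following \cite{KMV}, capital letters denote the down-sets
\[
A=\{I\in\sfS(\sL)\mid a\notin I\},\qquad a\in\sL .
\]
If $\sL$ is also bounded, then the sets $A\smin B$ are a basis for a compact Hausdorff topology in which the order is closed. The map $a\mapsto A$ is an isomorphism onto the lattice of clopen down-sets. This is the \emph{Priestley space} of $\sL$, cf.\ \cite[Ch.\ 11]{DP}.

\section{Lattice forms}\label{sec:forms}

The set $\sL\times\sL$ is a meet semilattice under $(a,b)\wedge(c,d)=(a\wedge c,b\vee d)$. We often denote its elements by $s,t$. A pair $(a,b)$ is \emph{null} if $a\le b$, and \emph{nested} if $b\le a$.

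\begin{definition}
A \emph{form} on $\sL$ is an order-preserving map $\rho$ from $\sL\times\sL$ to a poset that is constant on the null pairs. The constant is denoted by $0$, and the range, with the induced order, by $\sI_\rho$. Forms $\rho,\rho'$ are \emph{equivalent} if
\[
\rho(s)\le\rho(t)\iff\rho'(s)\le\rho'(t)\qquad\text{for all }s,t\in\sL\times\sL.
\]
Whenever distributivity, or an instance of it, is imposed, the target is understood to be a meet semilattice.
\end{definition}

Since $(a\wedge b,b)\le(a,b)$, the element $0$ is the minimum of $\sI_\rho$. Equivalence means that $\rho'=g\circ\rho$ for a necessarily unique order-isomorphism $g\colon\sI_\rho\to\sI_{\rho'}$. For distributive forms the ranges are subsemilattices, and $g$ is a semilattice isomorphism. Uniqueness of forms always refers to this equivalence.

\begin{lemma}\label{lem:basic}
Absorption implies stable absorption, and the converse holds if $\sL$ is distributive. A map that satisfies stable absorption and distributivity is a form.
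\end{lemma}

\begin{proof}
If $(a\wedge x)\vee b=(a'\wedge x)\vee b$ for all $x$, then $x=a\vee a'$ gives $a\vee b=a'\vee b$. Absorption then yields $\rho(a,b)=\rho(a\vee b,b)=\rho(a',b)$. In a distributive lattice $((a\vee b)\wedge x)\vee b=(a\wedge x)\vee b$, which gives the converse. The second laws are dual.

A distributive map preserves order. If $a\le b$, then stable absorption gives $\rho(b,b)=\rho(a,b)=\rho(a,a)$. Any two elements have a common upper bound, so $\rho$ is constant on the null pairs.
\end{proof}

The only consequence of distributivity that uniqueness requires, apart from preservation of order, is the following.
\begin{description}
\item[(Disjointness)] if $a\wedge c\le b$ or $a\le b\vee d$, then $0$ is the only common lower bound of $\rho(a,b)$ and $\rho(c,d)$ in $\sI_\rho$.
\end{description}
Distributive forms have this property, because in either case $(a\wedge c,b\vee d)$ is null.

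\begin{definition}
The \emph{canonical Conley form} on a lattice $\sL$ is
\[
\CCF(a,b):=\{(F,I)\in\sfS(\sL)\mid a\in F,\ b\in I\},
\]
with values in the semilattice of subsets of $\sfS(\sL)$ under intersection.
\end{definition}

It is distributive by the definition of filters and ideals, and by \eqref{eq:separation} it is a monotone form. If $\sL$ is distributive, then $\CCF(a,b)=A\smin B$, as in \cite{KMV}.

\begin{lemma}\label{lem:order}
For $a,b,c,d\in\sL$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\CCF(a,b)\subset\CCF(c,d)$;
\item[(ii)] $c\wedge x\le d\vee y$ implies $a\wedge x\le b\vee y$, for all $x,y\in\sL$;
\item[(iii)] for all $x\in\sL$,
\begin{equation}\label{eq:order}
a\wedge x\le b\vee(c\wedge x)\qquad\text{and}\qquad a\wedge(d\vee x)\le b\vee x.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:separation}, the inequality $a\wedge x\le b\vee y$ says that $\CCF(a,b)\cap\CCF(x,y)=\varnothing$. Hence (i) implies (ii). Applying (ii) to the pairs $(x,c\wedge x)$ and $(d\vee x,x)$ gives (iii).

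Assume (iii) and let $(F,I)\in\CCF(a,b)$. If $c\notin F$, use \eqref{eq:maximal} to choose $x\in F$ with $c\wedge x\in I$. Then $a\wedge x\in F$ and $b\vee(c\wedge x)\in I$, contrary to \eqref{eq:order}. If $d\notin I$, choose $x\in I$ with $d\vee x\in F$. Then $a\wedge(d\vee x)\in F$ and $b\vee x\in I$, again contrary to \eqref{eq:order}. Thus $(F,I)\in\CCF(c,d)$.
\end{proof}

\begin{proposition}\label{prop:existence}
On every lattice $\CCF$ is a monotone, distributive form that satisfies stable absorption.
\end{proposition}

\begin{proof}
Only stable absorption remains. By Lemma~\ref{lem:order}, $\CCF(a,b)\subset\CCF(a',b)$ if and only if $a\wedge x\le(a'\wedge x)\vee b$ for all $x$. Hence $\CCF(a,b)=\CCF(a',b)$ is equivalent to the hypothesis of the first stable law. The second law is dual.
\end{proof}

\section{The Conley form on arbitrary lattices}\label{sec:main}

\subsection{Uniqueness}

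\begin{theorem}\label{thm:main}
Let $\sL$ be a lattice. A form on $\sL$ with values in a poset is equivalent to $\CCF$ if and only if it satisfies stable absorption, disjointness and monotonicity.
\end{theorem}

\begin{proof}
The three properties are invariant under equivalence, so they are necessary by Proposition~\ref{prop:existence}. Lemmas~\ref{lem:upper} and~\ref{lem:lower} below show that they are sufficient.
\end{proof}

\begin{lemma}\label{lem:upper}
If a form $\rho$ satisfies stable absorption, then $\CCF(s)\subset\CCF(t)$ implies $\rho(s)\le\rho(t)$.
\end{lemma}

\begin{proof}
Let $s=(a,b)$ and $t=(c,d)$, so that \eqref{eq:order} holds. Substitute $a\wedge x$ for $x$ in the first inequality and $b\vee x$ for $x$ in the second. For all $x$ this gives
\[
(a\wedge x)\vee b=(a\wedge c\wedge x)\vee b,\qquad
a\wedge c\wedge(b\vee x)=a\wedge c\wedge(b\vee d\vee x).
\]
By stable absorption, $\rho(a,b)=\rho(a\wedge c,b)=\rho(a\wedge c,b\vee d)\le\rho(c,d)$.
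\end{proof}

\begin{lemma}\label{lem:lower}
If a form $\rho$ satisfies disjointness and monotonicity, then $\rho(s)\le\rho(t)$ implies $\CCF(s)\subset\CCF(t)$.
\end{lemma}

\begin{proof}
Let $s=(a,b)$, $t=(c,d)$ and $x\in\sL$. Let $(u,v)$ be one of the pairs
\[
\bigl(a\wedge x,\ b\vee(c\wedge x)\bigr),\qquad\bigl(a\wedge(d\vee x),\ b\vee x\bigr).
\]
Then $(u,v)\le s$, and so $\rho(u,v)\le\rho(c,d)$. The first pair satisfies $u\wedge c\le v$, and the second satisfies $u\le v\vee d$. Disjointness gives $\rho(u,v)=0$, and monotonicity gives $u\le v$. This is \eqref{eq:order}.
\end{proof}

\begin{corollary}\label{cor:optimal}
An identity $\rho(s)=\rho(t)$ holds for some monotone, distributive form $\rho$ if and only if $\CCF(s)=\CCF(t)$. In particular, an instance of absorption is consistent if and only if $\CCF$ satisfies it.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:lower} with Proposition~\ref{prop:existence}.
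\end{proof}

Together with Lemma~\ref{lem:basic}, these results prove Theorem~\ref{intro1}. We call the unique form of Theorem~\ref{thm:main} \emph{the Conley form} on $\sL$, and we write $a-b$ for its values. With the original absorption law we obtain the following statement, in which the distributivity of $\sL$, and that of $\rho$ as a map onto its range, are conclusions.

\begin{corollary}\label{cor:literal}
Let $\rho$ be a form on a lattice $\sL$, with values in a poset, that satisfies absorption and monotonicity. Suppose that for $c\le b\le a$ the only common lower bound of $\rho(a,b)$ and $\rho(b,c)$ in $\sI_\rho$ is $0$. Then $\sL$ is distributive, and $\rho$ is equivalent to $(a,b)\mapsto A\smin B$.
\end{corollary}

\begin{proof}
We check disjointness. If $a\wedge c\le b$, then $\rho(a,b)\le\rho(a,a\wedge c)=\rho(a\vee c,c)$, while $\rho(c,d)=\rho(c,c\wedge d)$. If $a\le b\vee d$, then $\rho(a,b)\le\rho(d\vee b,b)=\rho(d,d\wedge b)$, while $\rho(c,d)=\rho(c\vee d,d)$. In both cases the hypothesis applies. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:main}, $\rho$ is equivalent to $\CCF$.

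Thus $\CCF(u\vee v,v)=\CCF(u,v)$, and \eqref{eq:order} gives $(u\vee v)\wedge x\le v\vee(u\wedge x)$ for all $u,v,x$. Using this twice,
\[
(u\vee v)\wedge x\le\bigl(v\vee(u\wedge x)\bigr)\wedge x\le(u\wedge x)\vee(v\wedge x).
\]
Hence $\sL$ is distributive.
\end{proof}

\subsection{Relaxed absorption}

Stable absorption compares more pairs than the consistent instances of absorption do. We now show how far the latter suffice. By Corollary~\ref{cor:optimal}, $\CCF$ satisfies all of them simultaneously. Recall that a lattice is \emph{relatively complemented} if all of its intervals are complemented.

\begin{theorem}\label{thm:consistent}
Let $\rho$ be a monotone, distributive form on a lattice $\sL$ that satisfies every consistent instance of absorption.
\begin{enumerate}
\item[(i)] If $s$ is nested and $t$ is arbitrary, then $\rho(s)\le\rho(t)$ if and only if $\CCF(s)\subset\CCF(t)$.
\item[(ii)] If $\sL$ is modular or relatively complemented, then $\rho$ is equivalent to $\CCF$.
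\end{enumerate}
\end{theorem}

\begin{proof}
(i) One implication is Lemma~\ref{lem:lower}. Let $b\le a$ and $\CCF(a,b)\subset\CCF(c,d)$. Then $\CCF(a,b)=\CCF(a\wedge c,b\vee d)$, and the intermediate pairs $(a\wedge c,b)$ and $(a,b\vee d)$ have the same value. Taking $x=a$ and $x=b$ in \eqref{eq:order}, and using $b\le a$, we find
\[
a=(a\wedge c)\vee b,\qquad b=a\wedge(b\vee d).
\]
So $\rho(a,b)=\rho(a\wedge c,b)$ and $\rho(a,b)=\rho(a,b\vee d)$ are instances of absorption. They are consistent, and hence they hold. Their meet is $\rho(a,b)=\rho(a\wedge c,b\vee d)$, which gives $\rho(a,b)\le\rho(c,d)$.

(ii) By Theorem~\ref{thm:main} it suffices to prove stable absorption. Reversing the order of $\sL$ and exchanging the arguments of $\rho$ preserves the hypotheses and interchanges the two laws, so we treat only the first. Let $\CCF(a,b)=\CCF(a',b)$. Both sets equal $\CCF(a\wedge a',b)$, so we may assume that $a'\le a$. By \eqref{eq:order},
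\begin{equation}\label{eq:cover}
x\le(x\wedge a')\vee b\qquad\text{for all }x\le a.
\end{equation}

We claim that every $x\le a$ equals $e:=(x\wedge a')\vee(x\wedge b)$. If $\sL$ is modular, then $x=x\wedge((x\wedge a')\vee b)=e$. If $\sL$ is relatively complemented, let $z$ be a complement of $e$ in $[x\wedge a'\wedge b,\,x]$. Then $z\wedge a'\le z\wedge e\le b$, so \eqref{eq:cover} gives $z\le b$. Hence $z\le e$ and $x=z\vee e=e$.

Put $v=a\wedge b$. By the claim, $a=a'\vee v$ and $(a\wedge x)\vee v=(a'\wedge x)\vee v$ for all $x\in\sL$. Therefore $\rho(a,v)=\rho(a',v)$ is a consistent instance of absorption. Taking the meet of both sides with $\rho(a,b)$ gives $\rho(a,b)=\rho(a',b)$.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

We write $\sM_3$ for the five-element lattice with three atoms. The pentagon $\sN_5$ consists of a chain $0<a<c<1$ and a common complement $b$ of $a$ and $c$.

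\begin{example}\label{ex:relation}
A set is invariant for a finite relation if each of its points has a predecessor and a successor in the set, cf.\ \cite[App.\ A.2]{KMV}. For the relation $\neq$ on three points, the invariant sets are $\varnothing$, the three two-point sets and the whole set. They form $\sM_3$, so the original axioms have no solution. The maximal pairs correspond to the six ordered pairs of distinct atoms, and the Conley form takes distinct values on the thirteen non-null pairs.
\end{example}

\begin{example}\label{ex:finite}
In a finite lattice the maximal pairs are the pairs $({\uparrow}j,{\downarrow}m)$ in which $j$ is minimal and $m$ is maximal subject to $j\not\le m$. If the lattice is semidistributive, then each join-irreducible element $j$ occurs in exactly one such pair, with $m=\kappa(j)$, and
\[
a-b=\{j\mid j\le a,\ b\le\kappa(j)\}.
\]
For nested pairs these are the label sets by which Enomoto \cite{Enomoto} recovers the hearts of intervals of torsion classes. Theorem~\ref{thm:consistent}(i) characterizes them axiomatically.
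\end{example}

The next result completes the proof of Theorem~\ref{intro2}.

\begin{theorem}\label{thm:varieties}
Let $\cV$ be a class of lattices that is closed under isomorphisms, sublattices and finite products. After one axiom is relaxed, there is exactly one solution on every member of $\cV$
\begin{enumerate}
\item[(i)] in the case of absorption, if and only if all members are modular;
\item[(ii)] in the case of distributivity, if and only if all members are distributive;
\item[(iii)] in the case of monotonicity, if and only if all members are distributive.
\end{enumerate}
\end{theorem}

\begin{proof}
On a distributive lattice all instances of all three axioms are consistent. Sufficiency therefore follows from Theorems~\ref{thm:main} and~\ref{thm:consistent}. For necessity, recall that a nonmodular lattice contains $\sN_5$, and that a nondistributive lattice contains $\sM_3$ or $\sN_5$, cf.\ \cite[Ch.\ 4]{DP}.

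(i) Let $\sL$ be the hexagon formed by two chains $0<a<c<1$ and $0<b<d<1$. Identifying $a$ with $c$, or $b$ with $d$, gives two homomorphisms onto $\sN_5$. Together they embed $\sL$ in $\sN_5\times\sN_5$. Define a distributive form with values in $\{0,1\}$ by
\[
\chi(u,v)=1\iff u\ge c\text{ and }v\le b.
\]
The first absorption law fails for $\chi$ only if $v\le b$, $u\vee v\ge c$ and $u\not\ge c$, that is, for $(u,v)=(a,b)$. The second fails only if $u\ge c$, $u\wedge v\le b$ and $v\not\le b$, that is, for $(u,v)=(c,d)$. Both instances are inconsistent. Indeed, $x=d$ in \eqref{eq:order} shows that $\CCF(1,b)\not\subset\CCF(a,b)$, and $x=a$ shows that $\CCF(c,0)\not\subset\CCF(c,d)$. Hence $\CCF$ and the product form $(\CCF,\chi)$ are both solutions.

Now $(c\wedge x)\vee b=(a\wedge x)\vee b$ for all $x$, since both sides equal $1$ if $x\ge a$, and $b$ otherwise. Thus $\CCF(c,b)=\CCF(a,b)$, whereas $\chi(c,b)\ne\chi(a,b)$. The two solutions are not equivalent.

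(ii) Let $\sL$ be $\sM_3$ or $\sN_5$, and let $\rho$ be a form that satisfies absorption and monotonicity. We claim that $\rho$ has a least nonzero value. In $\sM_3$ every non-null pair lies above a pair $(p,q)$ of distinct atoms. Since $\rho(p,0)=\rho(p,q)=\rho(1,q)$, these six pairs have the same value. In $\sN_5$ every non-null pair lies above $(a,b)$, $(b,c)$ or $(c,a)$, and
\begin{align*}
\rho(a,b)&=\rho(1,b)=\rho(c,b)=\rho(c,0)\ge\rho(c,a),\\
\rho(b,c)&=\rho(b,0)=\rho(b,a)=\rho(1,a)\ge\rho(c,a).
\end{align*}
This proves the claim. Consequently the instance $\rho(s\wedge t)=\rho(s)\wedge\rho(t)$ is inconsistent whenever $s,t$ are non-null and $s\wedge t$ is null.

Let $\rho_1$ be $0$ on the null pairs and $1$ elsewhere. Let $\rho_2$ agree with $\rho_1$, except that $\rho_2(1,0)=2$. Both are monotone forms into the chain $0<1<2$. They satisfy absorption and all remaining instances of distributivity, and they are not equivalent.

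(iii) Let $\sK$ be $\sM_3$ or $\sN_5$, and let $\sL$ be $\sK$ with a new greatest element $\top>1$. Then $\sL$ embeds in $\sK\times\{0,1\}$. For $k\in\sK$ put $\chi_k(x,y)=1$ if $x=\top$ and $y\le k$, and $\chi_k(x,y)=0$ otherwise. Each $\chi_k$ is a distributive lattice form. The form $\chi_1$ shows that every solution is nonzero at the pairs $(\top,y)$ with $y\in\sK$.

Suppose that $\rho$ is a solution. Choose $u,v\in\sK$ with $v\not\le u$ that have a common complement $w$ in $\sK$. By absorption, $\rho(1,u)=\rho(w,0)=\rho(1,v)$. The form $(\rho,\chi_u)$ is a solution that separates $(\top,u)$ from $(\top,v)$.

Next define a semilattice congruence on $\sL\times\sL$ by declaring $s\equiv s'$ if
\[
\rho(s\wedge t)=0\iff\rho(s'\wedge t)=0\qquad\text{for all }t.
\]
It contains the kernel of $\rho$. Taking $t=s$ shows that $s$ is congruent to a null pair only if $\rho(s)=0$. So the quotient map is also a solution. It identifies $(\top,u)$ and $(\top,v)$. To see this, let $t=(x,y)$. If $x\in\sK$, then
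\[
\rho\bigl((\top,u)\wedge t\bigr)=\rho(1,u)\wedge\rho(t)=\rho(1,v)\wedge\rho(t)=\rho\bigl((\top,v)\wedge t\bigr).
\]
If $x=\top$, then each of $\rho(\top,u\vee y)$ and $\rho(\top,v\vee y)$ vanishes exactly when $y=\top$. Hence the solution is not unique.
\end{proof}

\section{Maps between Conley forms}\label{sec:maps}

The mapping property \cite[Thm.\ 6.1]{KMV} extends as follows.

\begin{proposition}\label{prop:maps}
Let $h\colon\sK\to\sL$ be a lattice homomorphism. If $h$ is surjective or $\sL$ is distributive, then $a-b\mapsto h(a)-h(b)$ is a well-defined semilattice homomorphism between the ranges of the Conley forms.
\end{proposition}

\begin{proof}
It suffices to show that $h$ preserves condition \eqref{eq:order}, since meets are then preserved by distributivity of the forms. For surjective $h$ this is clear. In general \eqref{eq:order} implies $a\le b\vee c$ and $a\wedge d\le b$. These inequalities are preserved by $h$, and in a distributive lattice they imply \eqref{eq:order}.
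\end{proof}

\begin{remark}
Some hypothesis is needed. Any two elements generate a distributive sublattice. If the conclusion holds for all inclusions of such sublattices into $\sL$, then the Conley form on $\sL$ satisfies absorption, and $\sL$ is distributive by Corollary~\ref{cor:literal}.
\end{remark}

For nested pairs the Conley difference has a direct interpretation. An interval $[b,a]$ comes with two retractions of $\sL$ onto it,
\[
\lambda_{a,b}(x)=b\vee(a\wedge x),\qquad\mu_{a,b}(x)=a\wedge(b\vee x).
\]

\begin{theorem}\label{thm:intervals}
Let $b\le a$ and $d\le c$ in a lattice $\sL$. Then $a-b=c-d$ if and only if there is a lattice isomorphism $\theta\colon[b,a]\to[d,c]$ with
\[
\theta\circ\lambda_{a,b}=\lambda_{c,d}\qquad\text{and}\qquad\theta\circ\mu_{a,b}=\mu_{c,d}.
\]
The isomorphism is unique, and these isomorphisms are closed under composition.
\end{theorem}

\begin{proof}
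Write $\lambda,\mu$ and $\lambda',\mu'$ for the retractions onto the two intervals. We have $\lambda(x)\le\mu(y)$ if and only if $a\wedge x\le b\vee y$. By Lemma~\ref{lem:order}(ii), the equality $a-b=c-d$ is therefore equivalent to
\begin{equation}\label{eq:context}
\lambda(x)\le\mu(y)\iff\lambda'(x)\le\mu'(y)\qquad\text{for all }x,y\in\sL.
\end{equation}
This holds if $\theta$ exists. Conversely, assume \eqref{eq:context}. Since $\mu$ is onto, $\lambda(x)\le\lambda(x')$ holds if and only if every $\mu(y)$ above $\lambda(x')$ is above $\lambda(x)$. The same is true of $\lambda',\mu'$. So $\theta(\lambda(x)):=\lambda'(x)$ defines an order-isomorphism. By \eqref{eq:context}, $\theta(\mu(y))$ and $\mu'(y)$ have the same lower bounds in $[d,c]$, and so they are equal. Uniqueness holds because $\lambda$ is onto, and the defining equations are preserved by composition.
\end{proof}

For distributive lattices this is the familiar coherence of canonical isomorphisms between subquotients, cf.\ \cite{Grandis}.

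\section{Lattice forms without monotonicity}\label{sec:nonmonotone}

In Sections~\ref{sec:convex} and~\ref{sec:dynamics} the lattice $\sL$ is bounded and distributive, and $\sfS$ is its Priestley space.

\subsection{Closed convex sets}\label{sec:convex}

Every closed convex set $K\subset\sfS$ is the intersection of the downward directed family of the sets $\CCF(s)$ that contain it. Indeed, by convexity a point $p\notin K$ lies below no point of $K$ or above no point of $K$. In the first case compactness gives a clopen down-set that contains $K$ and misses $p$. In the second case it gives a clopen up-set with these properties.

Call a family $\cK$ of closed convex sets \emph{complete} if it contains the closed convex hull of the union of each subfamily, and the intersection of each nonempty downward directed subfamily. In particular $\varnothing\in\cK$, and $\cK$ is a complete lattice under inclusion. Define
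\[
\rho_\cK(s):=\text{the largest member of $\cK$ contained in }\CCF(s).
\]
A member of $\cK$ lies in $\rho_\cK(s)$ if and only if it lies in $\CCF(s)$. Hence $\rho_\cK$ is a distributive lattice form with values in $\cK$.

\begin{theorem}\label{thm:families}
The assignment $\cK\mapsto\rho_\cK$ is a bijection from the complete families onto the equivalence classes of distributive lattice forms on $\sL$. The form $\rho_\cK$ is monotone if and only if $\cK$ consists of all closed convex sets.
\end{theorem}

\begin{proof}
For a distributive lattice form $\rho$, let $\cK_\rho$ consist of the closed convex sets $K$ such that, for all $s,t$,
\begin{equation}\label{eq:Krho}
K\subset\CCF(s)\ \text{ and }\ \rho(s)\le\rho(t)\implies K\subset\CCF(t).
\end{equation}
This family depends only on the equivalence class of $\rho$. It is closed under hulls of unions because $\CCF(t)$ is closed and convex. It is closed under directed intersections by compactness, because $\CCF(s)$ is open.

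Put $K_s=\bigcap\{\CCF(t)\mid\rho(s)\le\rho(t)\}$. The intersection is directed, since $\rho$ is distributive. By compactness and Lemma~\ref{lem:upper},
\[
K_s\subset\CCF(t)\iff\rho(s)\le\rho(t).
\]
Hence $K_s\in\cK_\rho$, and by \eqref{eq:Krho} it is the largest member of $\cK_\rho$ in $\CCF(s)$. Moreover, $K_s\subset K_t$ if and only if $\rho(s)\le\rho(t)$. Thus $\rho$ is equivalent to $\rho_{\cK_\rho}$.

For injectivity let $\rho=\rho_\cK$. We show that $\cK_\rho=\cK$. The inclusion $\cK\subset\cK_\rho$ is immediate. Let $K\in\cK_\rho$ and $K\subset\CCF(s)$. If $\rho(s)\subset\CCF(t)$, then $\rho(s)\le\rho(t)$, and so $K\subset\CCF(t)$. Intersecting over these $t$ gives $K\subset\rho(s)\subset\CCF(s)$. Therefore $K$ is the directed intersection of the sets $\rho(s)$ with $K\subset\CCF(s)$, and $K\in\cK$.

The family of all closed convex sets gives $\CCF$, so the last statement follows from Theorem~\ref{thm:main}.
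\end{proof}

\subsection{Dynamical systems}\label{sec:dynamics}

To treat flows, semiflows, maps and relations together, let $X$ be a set with a family of maps $\gamma\colon\mathbb T\to X$, called \emph{complete orbits}, where $\mathbb T$ is $\mathbb Z$ or $\R$. For $N\subset X$ let $\Inv(N)$ be the union of the complete orbits contained in $N$. The sets $\Inv(N)$ form a meet semilattice under $S\wedge S'=\Inv(S\cap S')$. Call $U\subset X$ \emph{forward invariant} if every complete orbit that enters $U$ remains in $U$ afterwards.

A homomorphism of bounded lattices $a\mapsto U_a$ from $\sL$ to the forward invariant sets defines the \emph{dynamical form}
\[
\rho(a,b)=\Inv(U_a\smin U_b).
\]
This is a distributive lattice form, because $\Inv(N\cap N')=\Inv(N)\wedge\Inv(N')$. For attracting blocks in a compact metric space its values are the Morse sets, cf.\ \cite[Sect.\ 7.2]{KMV}. Dynamical forms are singled out by the following axiom, in which the joins on the right are least upper bounds in $\sI_\rho$.
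\begin{description}
\item[(Biadditivity)]
\[
\rho(a\vee a',b)=\rho(a,b)\vee\rho(a',b),\qquad\rho(a,b\wedge b')=\rho(a,b)\vee\rho(a,b').
\]
\end{description}

Let $R$ be a subset of the order relation $\{(p,q)\in\sfS\times\sfS\mid p\le q\}$. Call $R$ \emph{saturated} if
\[
(p,q')\in R,\quad(p',q)\in R,\quad p',q'\in[p,q]\implies(p,q)\in R.
\]
For $p\le q$ we have $[p,q]\subset A\smin B$ if and only if $q\in A$ and $p\notin B$. Define
\[
\rho_R(a,b):=\{(p,q)\in R\mid[p,q]\subset A\smin B\}.
\]
Recall that a closed set $U$ is an \emph{attracting block} for a semiflow $\varphi$ if $\varphi(t,U)\subset\operatorname{int}U$ for all $t>0$.

\begin{theorem}\label{thm:dynamics}
For a distributive lattice form $\rho$ on a bounded, distributive lattice $\sL$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is equivalent to a dynamical form;
\item[(ii)] $\rho$ is biadditive;
\item[(iii)] $\rho$ is equivalent to $\rho_R$ for a closed, saturated relation $R$;
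\item[(iv)] $\rho$ is equivalent to the dynamical form given by an embedding of $\sL$ into the closed attracting blocks of a semiflow on a locally compact Hausdorff space.
\end{enumerate}
The relation $R$ in {\rm(iii)} is unique. It is the whole order relation if and only if $\rho$ is monotone.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If a complete orbit lies in $U_a\cup U_{a'}$, then it visits one of these sets at arbitrarily negative times, and so lies in that set. If it meets both $U_b$ and $U_{b'}$, then it meets $U_b\cap U_{b'}$. Hence both identities hold with unions on the right.

(ii)$\Rightarrow$(iii). Let $R$ be the set of pairs $p\le q$ with $[p,q]\in\cK_\rho$. For fixed $s,t$, condition \eqref{eq:Krho} defines a clopen subset of the order relation, so $R$ is closed. In the situation of the saturation condition, $[p,q]$ is the closed convex hull of $[p,q']\cup[p',q]$. Since $\cK_\rho$ is complete, $R$ is saturated. By \eqref{eq:Krho}, $\rho(s)\le\rho(t)$ implies $\rho_R(s)\subset\rho_R(t)$.

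Suppose that $\rho(s)\not\le\rho(t)$. By Zorn's lemma choose a filter $G$ of $\sI_\rho$ that is maximal subject to $\rho(s)\in G$ and $\rho(t)\notin G$. Then $\rho(1,0)\in G$ and $0\notin G$. Put
\[
p=\{b\in\sL\mid\rho(1,b)\in G\},\qquad q=\{a\in\sL\mid\rho(a,0)\notin G\}.
\]
By distributivity, $p$ is a proper ideal and $\sL\smin q$ is a proper filter. They are disjoint because $\rho(a,0)\wedge\rho(1,a)=0$.

Let $a,a'\in q$. By maximality there is $\rho(c,d)\in G$ whose meets with $\rho(a,0)$ and $\rho(a',0)$ both lie below $\rho(t)$. Biadditivity gives
\[
\rho(c,d)\wedge\rho(a\vee a',0)=\rho(c\wedge a,d)\vee\rho(c\wedge a',d)\le\rho(t),
\]
so that $a\vee a'\in q$. In the same way, the second identity shows that $b,b'\notin p$ implies $b\wedge b'\notin p$. Thus $p\subset q$ are prime ideals. Since $\rho(a,b)=\rho(a,0)\wedge\rho(1,b)$, we have
\[
[p,q]\subset A\smin B\iff\rho(a,b)\in G.
\]
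It follows that $(p,q)\in R$, and that $(p,q)\in\rho_R(s)\smin\rho_R(t)$.

(iii)$\Rightarrow$(iv). Let $X$ be the disjoint union of $R\times\R$ and $\sfS\times[0,\infty)$, with the semiflow that translates the last coordinate. Define $\pi\colon X\to\sfS$ by
\[
\pi\bigl((p,q),\tau\bigr)=\begin{cases}q,&\tau<0,\\ p,&\tau\ge0,\end{cases}\qquad\qquad\pi(p,\tau)=p,
\]
and put $U_a=\pi^{-1}(A)$. Since $\pi$ is onto, $a\mapsto U_a$ is a lattice embedding. Since $A$ is a down-set, $U_a$ is the union of
\[
\{(p,q)\in R\mid q\in A\}\times\R,\qquad\{(p,q)\in R\mid p\in A\}\times[0,\infty),\qquad A\times[0,\infty).
\]
As $A$ is clopen, $U_a$ is a closed attracting block. The complete orbits are the lines $\{(p,q)\}\times\R$, and therefore $\Inv(U_a\smin U_b)=\rho_R(a,b)\times\R$.

The implication (iv)$\Rightarrow$(i) is immediate.

For uniqueness, let $R$ be closed and saturated and put $\rho=\rho_R$. We show that a pair $p\le q$ belongs to $R$ if and only if $[p,q]\in\cK_\rho$. Necessity is clear. Let $[p,q]\in\cK_\rho$, and take $a\notin q$, $b\in p$ and $c\in q$. Then $[p,q]$ lies in $\CCF(a,b)$ but not in $\CCF(c,0)$. By \eqref{eq:Krho} the compact set
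\[
\rho_R(a,b)\smin\rho_R(c,0)=\{(p',q')\in R\mid a\notin q',\ b\in p',\ c\in q'\}
\]
is nonempty. These sets are downward directed as $a,b,c$ vary, so they have a common point. It has the form $(p',q)\in R$ with $p'\ge p$. The same argument, applied to $\rho_R(a,b)\smin\rho_R(1,d)$ with $d\notin p$, gives $(p,q')\in R$ with $q'\le q$. By saturation, $(p,q)\in R$.

Finally, the whole order relation is closed and saturated, and its form is equivalent to $\CCF$ because it contains the diagonal. The last assertion now follows from uniqueness and Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:translation}
Consider translation on $\R$ with the attracting blocks $\varnothing\subset U\subset\R$, where $U=[0,\infty)$. Then $\Inv(U)=\Inv(\R\smin U)=\varnothing$, but $\Inv(\R)=\R$. So the dynamical form is not monotone, and it is not the Conley form of any quotient lattice. Here $\sfS=\{p<q\}$ and $R=\{(p,q)\}$: there is a connecting orbit, but no invariant set at either end.

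On the four-element Boolean algebra, the map that equals $1$ at $(1,0)$ and $0$ elsewhere is a distributive lattice form. It is not biadditive, and hence it does not come from dynamics.
\end{example}

\subsection{Arbitrary lattices}

If the original absorption law is kept, and both monotonicity and the distributivity of $\sL$ are dropped, then the classification problem contains that of the congruences of an arbitrary bounded semilattice.

\begin{theorem}\label{thm:universal}
Let $\sS$ be a meet semilattice with $0$ and $1$. There exist a bounded lattice $\sL$ and a surjective distributive lattice form $\rho\colon\sL\times\sL\to\sS$ such that every distributive lattice form on $\sL$ equals $g\circ\rho$ for a semilattice homomorphism $g$ defined on $\sS$.
\end{theorem}

\begin{proof}
If $0=1$, take the one-element lattice. Otherwise let $Y=(\sS\smin\{1\})\times\mathbb N$, and let $\sB$ be the Boolean algebra of finite and cofinite subsets of $Y$. Define $f\colon\sB\to\sS$ as follows. If $c$ is finite, then $f(c)=0$. If $c$ is cofinite, then $f(c)$ is the meet of the first coordinates of the points of $Y\smin c$. The map $f$ is a surjective meet homomorphism, and $f(c)=1$ only for $c=Y$. Call a pair $c\subsetneq d$ in $\sB$ \emph{marked} if
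\[
f(c)=f(d)\qquad\text{and}\qquad f(Y\smin c)=0.
\]
For such a pair $c\ne\varnothing$, $d\ne Y$ and $f(Y\smin d)=0$.

\emph{The lattice.} Let $\sL$ consist of $\sB$ and one new element $z$ for each marked pair $(c,d)$. Put $z_-=c$ and $z_+=d$, and put $u_\pm=u$ for $u\in\sB$. Declare $u\le v$ if $u=v$ or $u_+\subset v_-$. This is a partial order. For incomparable $u,v$ we have
\[
u\wedge v=u_-\cap v_-,\qquad u\vee v=u_+\cup v_+ .
\]
Thus $\sL$ is a bounded lattice that contains $\sB$ as a sublattice.

\emph{The form.} The values $\alpha(u)=f(u_\pm)$ and $\beta(u)=f(Y\smin u_\pm)$ do not depend on the sign. The map $\alpha$ preserves order and $\beta$ reverses it. Put $\rho(u,v)=\alpha(u)\wedge\beta(v)$. This map is onto, since $\rho(c,\varnothing)=f(c)$ for $c\in\sB$. From
\[
\alpha(u)\wedge\alpha(v)=\alpha(u_-\cap v_-)\le\alpha(u\wedge v),\qquad
\beta(u)\wedge\beta(v)=\beta(u_+\cup v_+)\le\beta(u\vee v)
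\]
it follows that $\rho$ is distributive. Absorption follows from
\begin{align*}
\rho(u,v)\le\rho(u\vee v,v)&\le\alpha(u_+\cup v_+)\wedge\beta(v_+)=f(u_+\smin v_+)=\rho(u,v),\\
\rho(u,v)\le\rho(u,u\wedge v)&\le\alpha(u_-)\wedge\beta(u_-\cap v_-)=f(u_-\smin v_-)=\rho(u,v).
\end{align*}

\emph{Universality.} Let $\rho'$ be a distributive lattice form on $\sL$, and define a meet homomorphism on $\sB$ by $h(c)=\rho'(c,\varnothing)$. Lemma~\ref{lem:upper}, applied to $\sB$, gives $\rho'(a,b)=h(a\smin b)$ for $a,b\in\sB$. If $z$ belongs to the marked pair $(c,d)$, then $z\vee(Y\smin d)=Y$ and $z\wedge(Y\smin c)=\varnothing$. By absorption,
\[
h(d)=\rho'(Y,Y\smin d)=\rho'(z,Y\smin d)\le\rho'(z,\varnothing)=\rho'(z,Y\smin c)\le\rho'(Y,Y\smin c)=h(c).
\]
So $h(c)=h(d)$ for every marked pair.

We claim that $f(c)=f(d)$ implies $h(c)=h(d)$ for all $c,d\in\sB$. By comparing both sets with $c\cap d$, we may assume that $c\subsetneq d$. If $c$ is cofinite, then the pair is marked. If $c$ is finite, then $f(d)=0$. Choose distinct points $y,y'\in\{0\}\times\mathbb N$, inside $d$ if $d$ is cofinite, and put $d'=d\cup\{y,y'\}$. Then $f(d')=0$, and the pairs $(\{y\},d')$ and $(\{y'\},d')$ are marked. Hence
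\[
h(d')=h(\{y\})\wedge h(\{y'\})=h(\varnothing).
\]
Since $c\subset d\subset d'$, we obtain $h(c)=h(d)$, as claimed.

Consequently $h=g\circ f$ for a semilattice homomorphism $g$ on $\sS$. For $u,v\in\sL$ we have
\[
h(u_-\smin v_+)\le\rho'(u,v)\le h(u_+\smin v_-),
\]
and both bounds equal $g(\rho(u,v))$. Thus $\rho'=g\circ\rho$.
\end{proof}

\end{document}
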